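\documentclass[11pt,a4paper,reqno]{elsarticle}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Sph}{\mathbb S^{m-1}}
\newcommand{\gd}{\operatorname{gd}}
\newcommand{\Imm}{\operatorname{Imm}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\KO}{\widetilde{KO}}

\begin{document}
\begin{frontmatter}
\title{Dirac operators, vector fields and minimal Korn inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N(m,d)$ be the least number of scalar measurements of $\nabla u$ that
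control the full gradient of $u\colon\R^m\to\R^d$ in $L^2$. The problem of
finding this number is due to Chipot. Cassese identified it with the least
target dimension of a nonsingular bilinear map on $\R^m\times\R^d$, a quantity
which has been estimated from below by topology since the work of Stiefel and
Hopf.

We prove that, for every $m$, the topological bound is exact for all but
finitely many $d$:
\[
  N(m,d)=d+\gd(-d\xi),
\]
where $\xi$ is the tautological line bundle on $\RP^{m-1}$ and $\gd$ is the
geometric dimension. Every solution of the generalised vector field problem can
therefore be made linear after stabilisation. In particular, the open equation
between $N(m,m)$ and the immersion dimension of $\RP^{m-1}$ becomes true once a
large power of $2$ is added to the number of components.

The proof uses Dirac systems to compute Riesz transforms. This lowers the order
of an elliptic system to one, and it adds exactly as many equations as unknowns.
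The same device gives the stable homotopy type of the space of Korn
inequalities, and shows that any two vector bundles on $\RP^{m-1}$ are the
kernel and cokernel of a linear space of matrices of constant rank.
\end{abstract}
\end{frontmatter}

\section{Introduction}

For $u\in C_c^\infty(\R^d,\R^d)$, Korn's first inequality
\[
  \|\nabla u\|_{L^2}\le\sqrt2\,\|\mathrm{Sym}(\nabla u)\|_{L^2}
\]
recovers $d^2$ derivatives from $d(d+1)/2$ linear combinations of them. Chipot
\cite{Chipot} asked how far the number of combinations can be lowered. Cassese
\cite{Cassese} found its asymptotics and extended the question to maps between
spaces of different dimensions.

\begin{definition}
$N(m,d)$ is the least $n$ such that, for some linear functionals
$\ell_1,\dots,\ell_n$ on $d\times m$ matrices,
\begin{equation}\label{eq:korn}
  \|\nabla u\|_{L^2(\R^m)}\lesssim\sum_{i=1}^n\|\ell_i(\nabla u)\|_{L^2(\R^m)}
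  \qquad\text{for all }u\in C_c^\infty(\R^m,\R^d).
\end{equation}
We write $N(d)=N(d,d)$.
\end{definition}

Define an $n\times d$ matrix $A(x)$ by $(A(x)y)_i=\ell_i(y\otimes x)$. Then
\eqref{eq:korn} says that $A(x)$ is injective for every $x\ne0$. The classical
lower bounds for $n$ discard the linearity of $A$ and use only
$A(-x)=-A(x)$. What remains is a question about the tautological line bundle
$\xi$ on $\RP^{m-1}$, known as the generalised vector field problem.

\begin{definition}
The geometric dimension $\gd(-d\xi)$ is the least rank of a real vector bundle
$F$ on $\RP^{m-1}$ such that $F\oplus d\xi$ is stably trivial.
\end{definition}

Let $a_m=2^{\varphi(m)}$, where $\varphi(m)$ counts the integers $0<i<m$ that
are congruent to $0$, $1$, $2$ or $4$ modulo $8$. The following facts are known.

\begin{theorem}\label{thm:known}
\leavevmode
\begin{enumerate}
\item \textup{(\cite{Cassese})} $N(m,d)$ is the least $n$ for which there is a
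nonsingular bilinear map $\R^m\times\R^d\to\R^n$. Hence
$N(m,d)=N(d,m)\le m+d-1$.
\item \textup{(\cite{Stiefel,Hopf}, see \cite[Chapter 12]{Shapiro})}
$N(m,d)\ge d+\gd(-d\xi)$, with equality if $m\le9$.
\item \textup{(Hurwitz, Radon, Adams \cite{Adams})} The conditions $N(m,d)=d$,
$\gd(-d\xi)=0$ and $a_m\mid d$ are equivalent.
\item \textup{(\cite{GitlerLam})} The inequality in \textup{(2)} is strict for
$(m,d)=(28,13)$.
\end{enumerate}
\end{theorem}

Upper bounds have come from explicit formulae, notably those of Lam \cite{Lam},
Milgram \cite{Milgram} and Dom\'inguez and Lam \cite{DominguezLam}. Upper bounds
for the geometric dimension, on the other hand, are often proved by obstruction
theory, which yields no formula. This leaves the question whether linear algebra
can achieve what topology allows. For $m=d\notin\{1,2,4,8\}$ the question is
whether
\begin{equation}\label{eq:open}
  N(m)=\Imm(\RP^{m-1})+1,
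\end{equation}
where $\Imm(M)$ is the least dimension of a Euclidean space in which $M$
immerses. One inequality in \eqref{eq:open} goes back to Ginsburg
\cite{Ginsburg}, and the equation is recorded as open in \cite{Cassese}.

Our main result is that exceptions such as the one of Gitler and Lam are finite
in number in each dimension.

\begin{theorem}\label{thm:main}
For every $m\ge2$ there is $d_0(m)$ such that
\begin{equation}\label{eq:main}
  N(m,d)=d+\gd(-d\xi)\qquad\text{for all }d\ge d_0(m).
\end{equation}
In particular, $N(m,d)-d$ is eventually periodic in $d$, with least period $a_m$.
\end{theorem}

By symmetry, this covers all but finitely many entries in every row and every
column of the table $N(m,d)$. Part (3) of Theorem~\ref{thm:known} underlies the
fact that a sphere carries no more independent continuous vector fields than
linear ones. Theorem~\ref{thm:main} is the stable extension of that statement to
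every value of $N(m,d)-d$. It gives \eqref{eq:open} in the following form.

\begin{corollary}\label{cor:imm}
Let $m\notin\{1,2,4,8\}$. For all sufficiently large $L$,
\[
  N(m,m+2^L)=\Imm(\RP^{m-1})+1+2^L .
\]
\end{corollary}

Thus a formula for $N(m,d)$ would solve the immersion problem for real projective
spaces. In the other direction, every computation of a geometric dimension now
gives exact values of $N(m,d)$. Here is an example just outside the range of the
Hurwitz--Radon construction.

\begin{corollary}\label{cor:HR}
There is an absolute constant $C$ with the following property. Let $e\ge5$, and
let $m$ be odd and large in terms of $e$. Then
\[
  |N(m,d)-d-2e|\le C
\]
for all sufficiently large odd multiples $d$ of $a_m/2^e$.
\end{corollary}

Here the excess $N(m,d)-d$ stays bounded as $m$ grows, whereas the general bound
in Theorem~\ref{thm:known}(1) is $m-1$.

We do not prove \eqref{eq:open} itself, and our proof gives no explicit value for
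$d_0(m)$. Some threshold is necessary by Theorem~\ref{thm:known}(4).

The method is not confined to existence, or to injective matrices. It shows that
the space of linear solutions is, after stabilisation, weakly homotopy equivalent
to the space of continuous ones (Theorem~\ref{thm:hp}). It also shows that the
$K$-theoretic condition which Lam and Yiu \cite{LamYiu} used to bound linear
spaces of matrices of constant rank is sufficient for large matrices
(Theorem~\ref{thm:rank}).

\subsection{Notation}
Throughout, $m\ge2$ is fixed and $a=a_m$. We write $M_{n,d}$ for the real
$n\times d$ matrices, $\underline n$ for the trivial bundle of rank $n$ on
$\RP^{m-1}$, and $[E]\in\KO(\RP^{m-1})$ for the stable class of a bundle $E$.
The notation $X\lesssim Y$ means $X\le CY$ with $C$ independent of the function
$u$.

A \emph{symbol} is a continuous odd map $A\colon\Sph\to M_{n,d}$. It is
\emph{linear} if it is the restriction of a linear map on $\R^m$, and
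\emph{elliptic} if every $A(x)$ is injective. Block diagonal sums are denoted by
$\oplus$. Spaces of symbols carry the uniform topology.

\subsection{A roadmap}
A bundle $F$ as in the definition of $\gd(-d\xi)$ gives an elliptic symbol, and
approximation turns this into an elliptic differential operator of some large odd
order. The task is to bring the order down to one without increasing the
difference between the number of equations and the number of unknowns. This is
done in Section~\ref{sec:prelim}. Section~\ref{sec:korn} deduces
Theorem~\ref{thm:main} and its corollaries, and treats higher derivatives and the
endpoint $p=1$. Section~\ref{sec:space} carries out the construction in families,
and Section~\ref{sec:rank} deals with constant rank.

\section{Preliminary results on elliptic symbols}\label{sec:prelim}

A list of $n$ linear functionals of $\nabla^ku$ is the same as an operator
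$A(\nabla)$, where $A\colon\R^m\to M_{n,d}$ is a homogeneous polynomial of degree
$k$. We recall the standard criterion for a Korn inequality.

\begin{lemma}\label{lem:elliptic}
The inequality $\|\nabla^ku\|_{L^2}\lesssim\|A(\nabla)u\|_{L^2}$ holds on
$C_c^\infty(\R^m,\R^d)$ if and only if $A(x)$ is injective for all $x\ne0$.
\end{lemma}

\begin{proof}
If $A(x)$ is injective for $x\ne0$, compactness gives $|A(x)y|\ge c|x|^k|y|$ for
real $y$, hence also for complex $y$. Plancherel's theorem gives the inequality.
If $A(x)y=0$ with $x,y\ne0$, take $u(z)=\chi(z)\cos(\lambda x\cdot z)\,y$ with a
cut-off function $\chi$. As $\lambda\to\infty$, the left side is of order
$\lambda^k$ and the right side is $O(\lambda^{k-1})$.
\end{proof}

We use three classical facts.
\begin{enumerate}
\item[(T1)] (Hurwitz, Radon; see \cite{ABS,Shapiro}.) There is a linear map
$\gamma\colon\R^m\to M_{a,a}$ with $\gamma(x)^t\gamma(x)=|x|^2\,\mathrm{Id}$. We
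fix one, and call $\gamma(\nabla)$ the Dirac operator.
\item[(T2)] (\cite{Husemoller}.) Two stably isomorphic real bundles on
$\RP^{m-1}$ of the same rank $\ge m$ are isomorphic.
\item[(T3)] (\cite{Adams}.) The group $\KO(\RP^{m-1})$ is cyclic of order $a$ and
is generated by $[\xi]$.
\end{enumerate}

The bundle $d\xi$ is the quotient of $\Sph\times\R^d$ by $(x,y)\sim(-x,-y)$.
Symbols with values in $M_{n,d}$ are therefore the same as bundle maps
$d\xi\to\underline n$. A symbol of constant rank has a kernel bundle and a
cokernel bundle on $\RP^{m-1}$.

\begin{lemma}\label{lem:top}
If there is an elliptic symbol with values in $M_{n,d}$, then
$n\ge d+\gd(-d\xi)$. If $d\ge m$, there is one with $n=d+\gd(-d\xi)$. The number
$\gd(-d\xi)$ depends only on $d$ modulo $a$.
\end{lemma}

\begin{proof}
The cokernel $F$ of an elliptic symbol has rank $n-d$ and satisfies
$F\oplus d\xi\cong\underline n$. Conversely, if $F\oplus d\xi$ is stably trivial
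and $d\ge m$, then it is trivial by (T2), and the inclusion of $d\xi$ is an
elliptic symbol. Finally, $\gamma$ is an isomorphism $a\xi\to\underline a$.
\end{proof}

\begin{lemma}\label{lem:approx}
There are continuous linear maps $T_k$, from symbols to homogeneous polynomials
of degree $2k+1$, such that $T_kA\to A$ uniformly on $\Sph$. The convergence is
uniform for $A$ in a compact set.
\end{lemma}

\begin{proof}
Let $\sigma$ be surface measure, and put
\[
  T_kA(x)=c_k\int_{\Sph}(x\cdot x')^{2k+1}A(x')\,\mathrm d\sigma(x'),\qquad
  c_k^{-1}=\int_{\Sph}|x'_1|^{2k+1}\,\mathrm d\sigma(x').
\]
The integrand is even in $x'$. For $|x|=1$, the matrix $T_kA(x)$ is thus the
average of $A$ against the probability density $2c_k(x\cdot x')_+^{2k+1}$, which
concentrates at $x$. A compact set of symbols is bounded and equicontinuous, and
the claim follows.
\end{proof}

We come to the reduction of order. The usual procedure takes the derivatives of
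$u$ as new unknowns. To keep ellipticity one must then impose compatibility
conditions, and these increase the excess of equations over unknowns. We take
Riesz transforms of $u$ as new unknowns instead. For suitable constant vectors
$v$ and $f_j$, the solution of the first order system
\[
  \gamma(\nabla)w=(\partial_it)\,f_j
\]
satisfies $\langle v,w\rangle=\partial_i\partial_j\Delta^{-1}t$. This system is
elliptic and has as many equations as unknowns. Repeating it produces every even
Riesz transform of $u$, and an operator of odd order $2k+1$ is $\Delta^k$ applied
to a sum of first derivatives of such transforms. The next lemma is this
computation at the level of symbols.

\begin{lemma}\label{lem:dirac}
Let $d,k\ge1$ and $q=d(m^2+m^4+\dots+m^{2k})$. There are linear maps
\[
  L\colon\R^m\to M_{qa,qa},\qquad B\colon\R^m\to M_{qa,d}
\]
with the following properties.
\begin{enumerate}
\item $L(x)$ is block lower triangular, with $q$ diagonal blocks equal to
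$\gamma(x)$. In particular it is invertible for $x\ne0$.
\item For every homogeneous polynomial $Q\colon\R^m\to M_{n,d}$ of degree $2k+1$
there is a linear map $C_Q\colon\R^m\to M_{n,qa}$, depending linearly on $Q$, such
that
\[
  C_Q(x)L(x)^{-1}B(x)=Q(x)\qquad\text{for }x\in\Sph .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a unit vector $v\in\R^a$ and put $f_j=\gamma(e_j)v$, where $e_1,\dots,e_m$ is
the standard basis of $\R^m$. By (T1) the map $x\mapsto\gamma(x)v$ is a linear
isometry, so
\begin{equation}\label{eq:iso}
  \langle\gamma(x)v,f_j\rangle=x_j .
\end{equation}

A \emph{word} of length $l$ is a list $\omega=(h;i_1,j_1,\dots,i_l,j_l)$ with
$1\le h\le d$ and all other entries in $\{1,\dots,m\}$. We put $h(\omega)=h$ and
$x^\omega=x_{i_1}x_{j_1}\cdots x_{i_l}x_{j_l}$, and we write $\omega ij$ for the
word obtained by appending $i,j$. There are $q$ words with length between $1$ and
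$k$. To each of them we attach an unknown $w_\omega\in\R^a$, and we collect these
unknowns, in order of increasing length, into $w\in\R^{qa}$. For $y\in\R^d$ put
\[
  t_\omega=\begin{cases}
    y_{h(\omega)}&\text{if $\omega$ has length }0,\\
    \langle v,w_\omega\rangle&\text{otherwise}.
  \end{cases}
\]
Consider the equations
\begin{equation}\label{eq:system}
  \gamma(x)\,w_{\omega ij}-x_i\,t_\omega f_j=0,
\end{equation}
where $\omega$ has length less than $k$ and $1\le i,j\le m$. There is one
equation in $\R^a$ for each unknown, and each is linear in $x$ and linear in
$(y,w)$. We define $L$ and $B$ by writing the left sides as $L(x)w-B(x)y$. Since
$\omega$ is shorter than $\omega ij$, property (1) holds.

Let $|x|=1$ and $w=L(x)^{-1}B(x)y$. Then $\gamma(x)^{-1}=\gamma(x)^t$, so
\eqref{eq:system} and \eqref{eq:iso} give
\[
  t_{\omega ij}=x_it_\omega\langle v,\gamma(x)^tf_j\rangle=x_ix_jt_\omega .
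\]
By induction, $t_\omega=x^\omega y_{h(\omega)}$ for every word.

Each entry of $Q(x)y$ is a linear combination of monomials of degree $2k+1$ in
$x$ and degree $1$ in $y$. Write each such monomial, once and for all, as
$x_i\,x^\omega y_{h(\omega)}$ with $\omega$ of length $k$. Define $C_Q(x)w$ by
replacing this monomial with $x_i\langle v,w_\omega\rangle$. This is linear in
each of $x$, $w$ and $Q$, and it equals $Q(x)y$ when $w=L(x)^{-1}B(x)y$.
\end{proof}

\begin{theorem}\label{thm:lin}
Let $A\colon\Sph\to M_{n,d}$ be a linear symbol, let $Q\colon\R^m\to M_{n,d}$ be
a homogeneous polynomial of degree $2k+1\ge3$, and put $P=A+Q$ on $\Sph$. With $q$
as in Lemma~\ref{lem:dirac}, there are symbols
\[
  H_s\colon\Sph\to M_{n+qa,\,d+qa},\qquad0\le s\le1,
\]
depending continuously on $(s,A,Q)$, such that:
\begin{enumerate}
\item $H_0=P\oplus\gamma^{\oplus q}$, and $H_1$ is linear;
\item if $Q=0$, then every $H_s$ is linear;
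\item $\dim\ker H_s(x)=\dim\ker P(x)$ for all $s$ and $x$;
\item if $P$ has constant rank, the kernel and cokernel bundles of $H_s$ are
isomorphic to those of $P$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $C=C_Q$ and $L_s=(1-s)\gamma^{\oplus q}+sL$. The matrix $L_s(x)$ is block
triangular with diagonal blocks $\gamma(x)$, so it is invertible on $\Sph$. Define
\[
  H_s=\begin{pmatrix}P-s^2CL_s^{-1}B&sC\\-sB&L_s\end{pmatrix}.
\]
Every block is odd in $x$, so $H_s$ is a symbol. Clearly
$H_0=P\oplus\gamma^{\oplus q}$. By Lemma~\ref{lem:dirac}(2),
\[
  H_1=\begin{pmatrix}A&C\\-B&L\end{pmatrix},
\]
which is linear. If $Q=0$, then $C=0$ and $P=A$, which gives (2). Finally,
\[
  H_s=\begin{pmatrix}\mathrm{Id}&sCL_s^{-1}\\0&\mathrm{Id}\end{pmatrix}
      \begin{pmatrix}P&0\\0&L_s\end{pmatrix}
      \begin{pmatrix}\mathrm{Id}&0\\-sL_s^{-1}B&\mathrm{Id}\end{pmatrix}.
\]
The outer factors are invertible and even in $x$. They therefore define
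automorphisms of the bundles $\underline{n+qa}$ and $(d+qa)\xi$. Since $L_s$ is
invertible, (3) and (4) follow.
\end{proof}

\begin{remark}
Writing a polynomial matrix as a Schur complement of a larger affine one is an
old idea. It appears in Higman's work \cite{Higman}, in the proof of the
periodicity theorem by Atiyah and Bott \cite{AtiyahBott}, and in realisation
theory (see \cite{HMV}), and our argument is modelled on these. In those settings
one pivots on identity blocks. A first order homogeneous symbol has no constant
term, so such blocks are not available here. The point of Lemma~\ref{lem:dirac}
is that $\gamma(x)$ can replace them, and that its inverse still produces all odd
polynomials on the sphere. We have not found Theorem~\ref{thm:main} in the
literature.
\end{remark}

\section{Korn's first inequality and the quantity
\texorpdfstring{$N(m,d)$}{N(m,d)}}\label{sec:korn}

By Lemma~\ref{lem:elliptic}, $N(m,d)$ is the least $n$ for which there is a linear
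elliptic symbol with values in $M_{n,d}$. Passing from $A$ to $A\oplus\gamma$
shows that
\begin{equation}\label{eq:step}
  N(m,d+a)\le N(m,d)+a .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound in \eqref{eq:main} holds for all $d$ by Lemma~\ref{lem:top}.

For the upper bound, fix $d_1$ with $m\le d_1<m+a$ and put $c=\gd(-d_1\xi)$.
Lemma~\ref{lem:top} gives an elliptic symbol $S$ with values in $M_{d_1+c,d_1}$.
Ellipticity is an open condition, so by Lemma~\ref{lem:approx} the polynomial
$Q=T_kS$ is elliptic for some $k\ge1$. Apply Theorem~\ref{thm:lin} with $A=0$. The
symbol $H_1$ is linear and elliptic, and so
\[
  N(m,d_1+qa)\le d_1+qa+c .
\]
By \eqref{eq:step}, $N(m,d)\le d+c$ for every $d\ge d_1+qa$ congruent to $d_1$
modulo $a$. For these $d$ we have $c=\gd(-d\xi)$ by Lemma~\ref{lem:top}. The $a$
choices of $d_1$ cover all residue classes, which proves \eqref{eq:main}.

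The function $d\mapsto\gd(-d\xi)$ has period $a$. By (T3) it vanishes exactly on
the multiples of $a$, so it has no smaller period.
\end{proof}

\begin{remark}
The operators constructed for a given $m$ are direct sums of one of $a$ fixed
operators with copies of the Dirac operator. Consequently the norm of the map
$(\ell_1,\dots,\ell_n)$ and the constant in \eqref{eq:korn} can both be bounded
independently of $d$.
\end{remark}

\subsection{First consequences}

We use Hirsch's theorem \cite{Hirsch}: for $c\ge1$, a closed manifold $M$ immerses
in $\R^{\dim M+c}$ if and only if $TM\oplus F$ is trivial for some bundle $F$ of
rank $c$.

\begin{proof}[Proof of Corollary~\ref{cor:imm}]
Recall that $T\RP^{m-1}\oplus\underline1\cong m\xi$. For $m\notin\{1,2,4,8\}$ we
have $a>m$, so $\gd(-m\xi)\ge1$ by (T3). Hirsch's theorem and (T2) now give
\[
  \Imm(\RP^{m-1})=m-1+\gd(-m\xi).
\]
For large $q$, Theorem~\ref{thm:main} and periodicity therefore yield
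\begin{equation}\label{eq:stableimm}
  N(m,m+qa)=m+qa+\gd(-m\xi)=\Imm(\RP^{m-1})+1+qa .
\end{equation}
Since $a$ is a power of $2$, we may take $qa=2^L$.
\end{proof}

For instance, the first undecided entry in the table of \cite{Cassese} is
$33\le N(20)\le35$. It is known that $\Imm(\RP^{19})=32$ (see \cite{Davis}), so
\[
  N(20,20+2^L)=33+2^L\qquad\text{for all large }L .
\]
We also obtain a form of the open equation \eqref{eq:open} that contains no
topology.

\begin{corollary}\label{cor:cancel}
Let $m\notin\{1,2,4,8\}$. Then \eqref{eq:open} holds if and only if
$N(m,m+qa)=N(m)+qa$ for every $q\ge0$.
\end{corollary}

\begin{proof}
The sequence $N(m,m+qa)-qa$ starts at $N(m)$. It is non-increasing by
\eqref{eq:step}, and it is eventually equal to $\Imm(\RP^{m-1})+1$ by
\eqref{eq:stableimm}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:HR}]
We use the following result of Davis, Gitler and Mahowald \cite{DGM} and
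Bendersky, Davis and Mahowald \cite{BDM}. For $e\ge5$ and all sufficiently large
even $k$, every element of order $2^e$ in $\KO(\RP^k)$ has geometric dimension
$2e+\delta$, where $\delta$ is bounded by an absolute constant. If $d$ is an odd
multiple of $a/2^e$, then $-d[\xi]$ has order $2^e$ by (T3). Take $k=m-1$ and
apply Theorem~\ref{thm:main}.
\end{proof}

The numbers $\delta$ are tabulated in \cite{BDM}, so the exact value of $N(m,d)$
in this range can be read off as well.

\subsection{Extending to higher derivatives}

Let $N^{(k)}(m,d)$ be defined as $N(m,d)$, with $\nabla^ku$ in place of
$\nabla u$. This extension is proposed at the end of \cite{Cassese}.

\begin{proposition}
If $k$ is even, then $N^{(k)}(m,d)=d$. If $k$ is odd, then
\[
  N^{(k)}(m,d)=d+\gd(-d\xi)
\]
for all $d\ge d_0(m)$. If $k$ is odd and large in terms of $m$, this holds for all
$d\ge m$.
\end{proposition}

\begin{proof}
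We use Lemma~\ref{lem:elliptic}. At least $d$ functionals are always needed, and
for even $k$ the polynomial $|x|^k\,\mathrm{Id}$ attains this number. For odd $k$,
a homogeneous polynomial of degree $k$ is a symbol, and a linear elliptic symbol
can be multiplied by $|x|^{k-1}$. Hence
\[
  d+\gd(-d\xi)\le N^{(k)}(m,d)\le N(m,d),
\]
and Theorem~\ref{thm:main} applies. For each of the finitely many $d$ with
$m\le d<d_0(m)$, Lemmas~\ref{lem:top} and~\ref{lem:approx} give equality for all
large odd $k$.
\end{proof}

\subsection{The endpoint \texorpdfstring{$p=1$}{p=1}}

In $L^1$ the natural substitute for \eqref{eq:korn} is the Korn--Sobolev
inequality
\begin{equation}\label{eq:sobolev}
  \|u\|_{L^{m/(m-1)}(\R^m)}\lesssim\sum_{i=1}^n\|\ell_i(\nabla u)\|_{L^1(\R^m)},
  \qquad u\in C_c^\infty(\R^m,\R^d).
\end{equation}
Van Schaftingen \cite{VS} proved that \eqref{eq:sobolev} holds if and only if the
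symbol $A$ is elliptic and cancelling, that is,
$\bigcap_{x\ne0}A(x)\R^d=\{0\}$. Let $N^*(m,d)$ be the least possible $n$ in
\eqref{eq:sobolev}.

\begin{proposition}
For all $d$ we have $N^*(m,d)=\max\{N(m,d),d+1\}$. In particular, for
$d\ge d_0(m)$,
\[
  N^*(m,d)=d+\max\{1,\gd(-d\xi)\}.
\]
\end{proposition}

\begin{proof}
An elliptic symbol with $n=d$ is surjective, so it is not cancelling. This gives
the lower bound.

Let $n=\max\{N(m,d),d+1\}$, and let $A$ be a linear elliptic symbol with values in
$M_{n,d}$. Identify $\R^d$ with the polynomials in $T$ of degree less than $d$,
and $\R^n$ with those of degree less than $n$. Put
\[
  A_0(x)y=(x_1+x_2T)\,y(T),\qquad x^{(i)}=(-i,1,0,\dots,0)\quad(1\le i\le d+1).
\]
For a linear symbol $A'$, consider the linear map
\[
  \Theta_{A'}(y_1,\dots,y_{d+1})
  =\bigl(A'(x^{(i)})y_i-A'(x^{(i+1)})y_{i+1}\bigr)_{i=1}^d .
\]
If $\Theta_{A'}$ is injective, then $A'$ is cancelling. The map $\Theta_{A_0}$ is
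injective, because a polynomial of degree at most $d$ that vanishes at
$1,\dots,d+1$ is zero. Hence
$\Theta_{A+\varepsilon A_0}=\Theta_A+\varepsilon\Theta_{A_0}$ is injective for all
but finitely many $\varepsilon$. For small $\varepsilon$ the symbol
$A+\varepsilon A_0$ is also elliptic.
\end{proof}

\section{The space of Korn inequalities}\label{sec:space}

Fix $\kappa\ge0$. Let $\mathcal C(n,d)$ be the space of symbols
$A\colon\Sph\to M_{n,d}$ with $\dim\ker A(x)\le\kappa$ for all $x$, and let
$\mathcal L(n,d)$ be the subspace of linear ones. For $\kappa=0$, the latter is
the space of all lists $(\ell_1,\dots,\ell_n)$ satisfying \eqref{eq:korn}, or
equivalently of all nonsingular bilinear maps $\R^m\times\R^d\to\R^n$. We
stabilise both spaces by $A\mapsto A\oplus\gamma$.

\begin{theorem}\label{thm:hp}
Let $K$ be a compact metric space and $K_0\subset K$. Let $t\mapsto A_t$ be a
continuous map $K\to\mathcal C(n,d)$ such that $A_t$ is linear for $t\in K_0$.
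Then there are $q\ge0$ and a homotopy $A_{t,s}\in\mathcal C(n+qa,d+qa)$ such that
\[
  A_{t,0}=A_t\oplus\gamma^{\oplus q},\qquad
  A_{t,s}\text{ is linear whenever $s=1$ or $t\in K_0$.}
\]
Consequently, the inclusions
\[
  \mathcal L(n+qa,d+qa)\subset\mathcal C(n+qa,d+qa),\qquad q=0,1,2,\dots,
\]
induce a weak homotopy equivalence between the mapping telescopes.
\end{theorem}

\begin{proof}
Let $\Pi$ be the $L^2(\Sph)$-orthogonal projection onto the linear symbols. Put
\[
  Q_t=T_k(A_t-\Pi A_t),\qquad P_t=\Pi A_t+Q_t .
\]
For $t\in K_0$ we have $Q_t=0$ and $P_t=A_t$. By Lemma~\ref{lem:approx},
$P_t\to A_t$ uniformly in $t$ as $k\to\infty$. The set $\mathcal C(n,d)$ is open
in the space of symbols and $K$ is compact. For some $k\ge1$, therefore, all the
segments from $A_t$ to $P_t$ lie in $\mathcal C(n,d)$.

Let $q$ be given by Lemma~\ref{lem:dirac} for this $k$. First move from
$A_t\oplus\gamma^{\oplus q}$ to $P_t\oplus\gamma^{\oplus q}$ along these segments;
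nothing moves when $t\in K_0$. Then follow the homotopy $H_s$ of
Theorem~\ref{thm:lin} for the pair $(\Pi A_t,Q_t)$. It is continuous in $t$ and
stays in $\mathcal C(n+qa,d+qa)$ by part (3) of that theorem. It ends at a linear
symbol by part (1), and it consists of linear symbols for $t\in K_0$ by part (2).

For the last assertion, let $K$ be a ball and $K_0$ its boundary. We have shown
that every map of this pair into $(\mathcal C,\mathcal L)$ can, after
stabilisation, be deformed into $\mathcal L$ through maps of pairs. This is the
compression criterion for a weak equivalence.
\end{proof}

The case $\kappa>0$ concerns the numbers $n_\R(d,k)$ of \cite{Cassese}. Recall
that $n_\R(d,k)$ is the largest dimension of a subspace of $M_{d,d}$ whose
non-zero elements all have rank greater than $k$.

\begin{corollary}
Fix $m$ and $\kappa$. For all sufficiently large $d$, we have
$n_\R(d,d-\kappa-1)\ge m$ if and only if there is a continuous odd map from $\Sph$
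to the $d\times d$ matrices of rank at least $d-\kappa$.
\end{corollary}

\begin{proof}
For $d>\kappa$ the two conditions say that $\mathcal L(d,d)$ and
$\mathcal C(d,d)$, respectively, are non-empty. Consider a residue class modulo
$a$. If $\mathcal C(d,d)$ is empty for every $d$ in the class, so is
$\mathcal L(d,d)$. Otherwise Theorem~\ref{thm:hp}, with $K$ a point, shows that
$\mathcal L(d,d)$ is non-empty for one $d$ in the class, and hence for all larger
ones. There are finitely many classes.
\end{proof}

\section{The constant rank case}\label{sec:rank}

Linear symbols of constant rank are the first order operators of compensated
compactness \cite{Murat}. They are also the linear spaces of real matrices of
constant rank, studied by Adams, Lax and Phillips \cite{ALP} in the invertible
case and by Lam and Yiu \cite{LamYiu} in general. Having constant rank is not an
open condition, so Lemma~\ref{lem:approx} cannot be applied directly. We get
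around this by approximating the two factors of the symbol through its image
separately.

\begin{theorem}\label{thm:rank}
Let $E$ and $F$ be real vector bundles on $\RP^{m-1}$. For all sufficiently large
$d$ the following are equivalent.
\begin{enumerate}
\item There is a linear symbol of constant rank, with $d$ columns, whose kernel
and cokernel bundles are isomorphic to $E$ and $F$.
\item $[F]-[E]=-d[\xi]$ in $\KO(\RP^{m-1})$.
\end{enumerate}
Condition \textup{(2)} holds for exactly one residue class of $d$ modulo $a$. In
particular, every pair $(E,F)$ occurs.
\end{theorem}

\begin{proof}
The assertion about residue classes is (T3). If (1) holds and $I$ is the image
bundle, then $E\oplus I\cong d\xi$ and $I\oplus F$ is trivial. This gives (2).

For the converse, fix $d_1$ satisfying (2) such that $r=d_1-\rk E$ is at least
$\max\{a,m\}$, and put $n_1=r+\rk F$. By (T3) there is $0\le b<a$ with
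$b[\xi]=d_1[\xi]-[E]$. Let
\[
  I=b\xi\oplus\underline{r-b}.
\]
Then $[E\oplus I]=d_1[\xi]$ and $[I\oplus F]=0$. By (T2),
\[
  E\oplus I\cong d_1\xi,\qquad I\oplus F\cong\underline{n_1}.
\]
We obtain a surjection $V\colon d_1\xi\to I$ with kernel isomorphic to $E$, and an
injection $U\colon I\to\underline{n_1}$ with cokernel isomorphic to $F$. As matrix
functions on $\Sph$, split according to the two summands of $I$, they have the
form
\[
  U=\begin{pmatrix}U_1&U_2\end{pmatrix},\qquad
  V=\begin{pmatrix}V_1\\V_2\end{pmatrix},
\]
where $U_1,V_2$ are odd and $U_2,V_1$ are even.

By the Weierstrass theorem we can approximate each of the four blocks uniformly by
a polynomial of the same parity. Call the resulting maps $U'$ and $V'$. If the
approximation is close enough, the segment from $U$ to $U'$ consists of injections
and the segment from $V$ to $V'$ of surjections. The cokernels along the first
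segment form a vector bundle on $\RP^{m-1}\times[0,1]$, and so do the kernels
along the second. Hence $\operatorname{coker}U'\cong F$ and $\ker V'\cong E$.

The product $U'V'=U_1'V_1'+U_2'V_2'$ is an odd polynomial. On $\Sph$ it has
constant rank $r$, kernel $\ker V'$ and cokernel $\operatorname{coker}U'$.
Multiplying its monomials by powers of $|x|^2$, we may assume that it is
homogeneous of some degree $2k+1\ge3$. Theorem~\ref{thm:lin}, with $A=0$, now
gives a linear symbol with $d_1+qa$ columns and the required kernel and cokernel.
Adding copies of $\gamma$ gives one for every larger $d$ in the same residue
class.
\end{proof}

\begin{corollary}
Fix $m$, $\kappa$ and $c$. For all sufficiently large $d$ the following are
equivalent.
\begin{enumerate}
\item There is an $m$-dimensional space of real $(d-\kappa+c)\times d$ matrices
whose non-zero elements all have rank $d-\kappa$.
\item There are bundles $E$ and $F$ on $\RP^{m-1}$, of ranks $\kappa$ and $c$,
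with $[F]-[E]=-d[\xi]$.
\end{enumerate}
\end{corollary}

\begin{proof}
That (1) implies (2) was shown above for every $d$. Condition (2) depends only on
$d$ modulo $a$. For each residue class in which it holds, choose one pair $(E,F)$
and apply Theorem~\ref{thm:rank}.
\end{proof}

\section{Conclusion}

In a fixed space dimension, and apart from finitely many values of $d$, Chipot's
problem is the same as the generalised vector field problem. What remains is of
two kinds: computing geometric dimensions, which is a matter of homotopy theory,
and understanding the exceptional values. We end with three questions of the
second kind.
\begin{enumerate}
\item Does equality hold in \eqref{eq:step} whenever $d\ge m$? By
Theorem~\ref{thm:main}, this is equivalent to the validity of \eqref{eq:main} for
all $d\ge m$. By Corollary~\ref{cor:cancel} it would imply \eqref{eq:open}. Our
method cannot decide this, since it adds unknowns in blocks of size
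$a_m\approx2^{m/2}$.
\item How large is $d_0(m)$? Lemma~\ref{lem:dirac} bounds it explicitly in terms
of the degrees of the polynomials used in the proof of Theorem~\ref{thm:main}, but
we have no bound for those degrees.
\item For fixed $i$, are the maps induced on $\pi_i$ by the stabilisations
$\mathcal L(n,d)\to\mathcal L(n+a,d+a)$ eventually bijective?
Theorem~\ref{thm:hp} identifies only the limit.
\end{enumerate}

\end{document}
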